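\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbF}{\mathbb F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\rc}{\mathrm c}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Nonseparable AM algebras]{Nonseparable AM algebras: Non-classification
without model theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Farah and Katsura: each uncountable
density character $\kappa$ carries $2^\kappa$ nonisomorphic approximately
matricial C*-algebras with the $K$-theory and Cuntz semigroup of the CAR
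algebra, as well as $2^\kappa$ nonisomorphic hyperfinite II$_1$ factors. One
construction and one invariant yield both statements, for regular and singular
$\kappa$ alike. Shelah's non-structure theory is not needed.
\end{abstract}

\maketitle

\section{Introduction}

Glimm's classification of separable UHF algebras (\cite{Glimm}) and the
Murray--von Neumann uniqueness theorem for the hyperfinite II$_1$ factor
(\cite{MvN}) show that an operator algebra exhausted by a \emph{sequence} of
matrix algebras is determined by very little information. Nothing of the kind
remains true when sequences are replaced by directed families. Recall that the
\emph{density character} of a metric space is the smallest size of a dense
subset.

\begin{definition}
A C*-algebra is \emph{approximately matricial} (or \emph{AM}) if the union of
some directed family of subalgebras, each isomorphic to a full matrix algebra,
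is norm dense. A II$_1$ factor is \emph{hyperfinite} if the union of some
directed family of finite-dimensional $*$-subalgebras is weakly dense.
\end{definition}

In particular, AM algebras are simple and AF. Widom (\cite{Widom}) found
nonisomorphic hyperfinite factors of the same uncountable density character.
Farah and Katsura answered a question of Dixmier by constructing unital AM
algebras that are not tensor products of matrix algebras (\cite{FK1}), and in
\cite{FK2} they obtained the following two theorems.

\begin{theorem}\label{T.AM}
Let $\kappa$ be an uncountable cardinal. There is a family of $2^\kappa$
pairwise nonisomorphic unital AM algebras of density character $\kappa$, each
having the same $K_0$, $K_1$, and Cuntz semigroup as the CAR algebra.
\end{theorem}

\begin{theorem}\label{T.factor}
Let $\kappa$ be an uncountable cardinal. There is a family of $2^\kappa$
pairwise nonisomorphic hyperfinite II$_1$ factors whose preduals have density
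character $\kappa$.
\end{theorem}

The number $2^\kappa$ cannot be improved, since an algebra of either kind is
determined by the operations and the norm (or the trace) on a dense
$*$-subring of size $\kappa$.

Two different arguments appear in \cite{FK2}. For regular $\kappa$, a set
$S\subseteq\kappa$ is coded into a crossed product, and recovered modulo the
nonstationary ideal by asking which members of a filtration equal their
relative bicommutant. To reach singular $\kappa$, this argument is set aside in
favour of the invariants of linear orders from Shelah's non-structure theory
(\cite{Sh:E59}), in the form developed for metric structures by Farah and
Shelah (\cite{FaSh}). Much of the work is then done by
\cite[Lemmas~2.5 and~6.4]{FaSh}. We know of no earlier proof of the singular
case that avoids this theory.

We show that the bicommutant invariant is enough for every $\kappa$. When
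$\kappa$ is a limit cardinal we code a subset of $\lambda^+$ for each regular
$\lambda<\kappa$, all in one algebra; this gives
$\prod_\lambda 2^{\lambda^+}=2^\kappa$ codes. The apparent obstacle is that an
isomorphism need not respect the part of the algebra that lies below
$\lambda^+$, so that the higher codes may interfere with reading the lower ones.
The obstacle disappears if one codes only on ordinals $\gamma$ with
$\cf\gamma=|\gamma|$. A set of size $\lambda$ is bounded in every such
$\gamma\geq\lambda^+$, and boundedness is all that the computation of the
bicommutant requires. That computation takes a few lines of linear algebra over
$\bbF_2$. We carry it out in the factors, so that it proves both theorems at
once.

Most of the ingredients are borrowed. Our algebras are a minor variant of those
in \cite[\S5]{FK2}, and the bicommutant invariant comes from there. The
twisted group algebras of \S\ref{S.pre} are classical (see \cite{Slawny}).
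Their use for nonseparable AM algebras, including a C*-version of
Lemma~\ref{L.commutant}, can be found in \cite{Fa:Graphs},
\cite[Chapter~10]{Fa:Book}, and \cite{FaMa}; the last of these extends
Theorem~\ref{T.AM} to the $K$-theory of other UHF algebras. Stationary sets are
a standard invariant of almost free groups (\cite{EkMe}). Large families of
bilinear spaces were constructed by Appenzeller in regular dimensions
(\cite{App}) and by Hall using model theory (\cite{Hall}); see also
\cite{Gross}. Combining stationary subsets of regular cardinals below a
singular one is a device from Shelah's many-models theorems
(\cite[Chapter~VIII]{Sh:Book}). Our contribution is to compute the bicommutant
for index sets that are not initial segments (Lemma~\ref{L.perp}) and to
observe that, with the choice of cofinalities above, nothing more is needed.

\subsection*{Organization of the paper}
The set theory and the facts about twisted group algebras that we need are
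collected in \S\ref{S.pre}. In \S\ref{S.K} we identify the $K$-theory and the
Cuntz semigroup. The construction and the proofs of Theorems~\ref{T.AM}
and~\ref{T.factor} occupy \S\ref{S.main}, and \S\ref{S.remarks} comments on the
role of cofinalities. Only textbook facts are used without proof.

\section{Preliminaries}\label{S.pre}

Each ordinal is identified with the set of smaller ordinals, and $\cf\gamma$
denotes the cofinality of $\gamma$. Let $\nu$ be a regular uncountable
cardinal. A \emph{club} in $\nu$ is a closed unbounded subset, and a set is
\emph{stationary} in $\nu$ if it meets every club. We use three basic facts
(\cite[Chapter~8]{Jech}). A union of fewer than $\nu$ nonstationary sets is
nonstationary. For every $f\colon\nu\to\nu$ the set
$\{\delta<\nu: f[\delta]\subseteq\delta\}$ is a club. For every infinite
regular $\lambda<\nu$ the set $\{\delta<\nu:\cf\delta=\lambda\}$ is stationary.

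\begin{lemma}[Ulam]\label{L.Ulam}
If $\mu$ is an infinite cardinal, then every stationary $E\subseteq\mu^+$ has
$\mu^+$ pairwise disjoint stationary subsets.
\end{lemma}

\begin{proof}
Fix injections $f_\delta\colon\delta\to\mu$ for $\delta<\mu^+$, and let
$E_{\xi,i}=\{\delta\in E:\xi<\delta,\ f_\delta(\xi)=i\}$. For each $\xi<\mu^+$
the sets $E_{\xi,i}$, $i<\mu$, cover a final segment of $E$, so one of them is
stationary. A single $i$ works for $\mu^+$ many $\xi$. For this $i$ the sets
$E_{\xi,i}$ are pairwise disjoint, because each $f_\delta$ is injective.
\end{proof}

\begin{lemma}\label{L.family}
For every uncountable cardinal $\kappa$ there is a family $\cS$ of $2^\kappa$
sets of limit ordinals below $\kappa$ with the following property. For any two
distinct $S,T\in\cS$ there is a regular uncountable $\nu\leq\kappa$ such that
$(S\Delta T)\cap\nu$ is stationary in $\nu$ and
\begin{equation}\label{Eq.cf}
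\cf\gamma\geq\nu\quad\text{for all }\gamma\in S\cup T\text{ with }\gamma\geq\nu.
\end{equation}
\end{lemma}

\begin{proof}
If $\kappa$ is a successor cardinal, use Lemma~\ref{L.Ulam} to choose $\kappa$
disjoint stationary sets of limit ordinals in $\kappa$. If $\kappa$ is a limit
cardinal, choose for each infinite regular $\lambda<\kappa$ a family of
$\lambda^+$ disjoint subsets of
\[
\{\gamma:\lambda<\gamma<\lambda^+,\ \cf\gamma=\lambda\},
\]
each stationary in $\lambda^+$. In both cases we have chosen $\kappa$ pairwise
disjoint sets in all. Let $\cS$ consist of all unions of chosen sets.

If $S\neq T$ then $S\Delta T$ includes a chosen set. Let $\nu$ be the cardinal
in which that set was chosen to be stationary. In the first case $\nu=\kappa$
and \eqref{Eq.cf} is vacuous. In the second case \eqref{Eq.cf} holds because
$\cf\gamma=|\gamma|$ for all $\gamma\in S\cup T$.
\end{proof}

We turn to the algebras. Let $\Gamma$ be a vector space over the two-element
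field $\bbF_2$, equipped with a bilinear form $b$. Put
$\langle g,h\rangle=b(g,h)+b(h,g)$. Orthogonality in $\Gamma$ always refers to
this symmetric form. Thus
$H^\perp=\{g\in\Gamma:\langle g,h\rangle=0\text{ for all }h\in H\}$, and
$H\subseteq H^{\perp\perp}$. On the Hilbert space $\ell^2(\Gamma)$ with
orthonormal basis $(e_h)_{h\in\Gamma}$ define unitaries by
$U_ge_h=(-1)^{b(g,h)}e_{g+h}$. They satisfy
\[
U_gU_h=(-1)^{b(g,h)}U_{g+h},\qquad U_g^*=\pm U_g,\qquad
U_hU_gU_h^*=(-1)^{\langle g,h\rangle}U_g .
\]
For a subspace $H\subseteq\Gamma$ let $A(H)$ and $M(H)$ be the norm closure and
the weak closure of the linear span of $\{U_h:h\in H\}$. For
$N\subseteq M(\Gamma)$ we write $N^\rc=N'\cap M(\Gamma)$ for the relative
commutant.

The normal state $\tau(a)=(ae_0\mid e_0)$ on $M(\Gamma)$ is tracial, since
$\tau(U_gU_h)=0$ for $g\neq h$. As $e_0$ is cyclic and $\tau$ is tracial, $e_0$
is also separating. Hence $a\in M(\Gamma)$ is determined by its Fourier
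coefficients $\hat a(g)=(ae_0\mid e_g)=\tau(U_g^*a)$. These are square
summable, so $\supp a=\{g:\hat a(g)\neq0\}$ is countable.

\begin{lemma}\label{L.commutant}
For every subspace $H\subseteq\Gamma$ we have
\[
M(H)=\{a\in M(\Gamma):\supp a\subseteq H\}\qquad\text{and}\qquad
M(H)^\rc=M(H^\perp).
\]
In particular, $M(H)^{\rc\rc}=M(H)$ if and only if $H^{\perp\perp}=H$.
\end{lemma}

\begin{proof}
The closure of $M(H)e_0$ is $\ell^2(H)$, so elements of $M(H)$ are supported
in $H$. The $\tau$-preserving conditional expectation $P$ onto $M(H)$ sends $a$
to the element for which $P(a)e_0$ is the orthogonal projection of $ae_0$ onto
$\ell^2(H)$ (see \cite[\S1.5]{BrOz}). If $\supp a\subseteq H$, then
$P(a)e_0=ae_0$ and so $a=P(a)\in M(H)$.

The coefficient of $U_h^*aU_h$ at $g$ is $(-1)^{\langle g,h\rangle}\hat a(g)$.
Thus $a$ commutes with $U_h$ for all $h\in H$ exactly when
$\supp a\subseteq H^\perp$. The last assertion follows because $U_g\in M(H)$ if
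and only if $g\in H$.
\end{proof}

\begin{lemma}\label{L.AM}
Suppose that $\Gamma$ is infinite and $\Gamma^\perp=0$.
\begin{enumerate}
\item $A(\Gamma)$ has a directed family of unital subalgebras of the form
$M_{2^n}(\bbC)$ with dense union, and $\tau$ is its only tracial state.
\item $M(\Gamma)$ is a hyperfinite II$_1$ factor.
\item Both $A(\Gamma)$ and the predual of $M(\Gamma)$ have density character
$|\Gamma|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $H$ be a finite subspace, and suppose that its radical $H\cap H^\perp$
contains some $r\neq0$. Choose $g\in\Gamma$ with $\langle r,g\rangle=1$. The
vectors of $H+\bbF_2g$ orthogonal to $r$ are exactly those of $H$. So the
radical of $H+\bbF_2g$ is included in that of $H$, and it omits $r$. After
finitely many such steps the radical is zero. The finite subspaces with zero
radical therefore form a directed family with union $\Gamma$. For such a
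subspace $H$ the algebra $A(H)=M(H)$ has dimension $|H|$, which is a power of
$2$, and it has trivial centre by Lemma~\ref{L.commutant}. Hence it is
isomorphic to some $M_{2^n}(\bbC)$. Uniqueness of the trace passes from these
subalgebras to $A(\Gamma)$.

(2) The centre of $M(\Gamma)$ is $M(\Gamma^\perp)=\bbC$. An
infinite-dimensional factor with a tracial state has type II$_1$, and
hyperfiniteness follows from (1).

(3) The unitaries $U_g$ span a dense subspace of $A(\Gamma)$. The normal
functionals $a\mapsto\hat a(g)$ separate the points of $M(\Gamma)$, so by the
Hahn--Banach theorem they span a dense subspace of the predual. Both families
have size $|\Gamma|$, and in each of them distinct members are at distance at
least $1$.
\end{proof}

\section{$K$-theory of AM algebras}\label{S.K}

The Cuntz semigroup $\Cu(A)$ consists of the positive elements of
$A\otimes\cK$ modulo the equivalence relation induced by the preorder
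$\precsim$, where $x\precsim y$ means that $z_nyz_n^*\to x$ for some sequence
$(z_n)$ in $A\otimes\cK$. By a \emph{CAR subalgebra} we mean a unital
subalgebra isomorphic to the CAR algebra $\bigotimes_\bbN M_2(\bbC)$.

\begin{prop}\label{P.K}
Suppose that an infinite-dimensional unital C*-algebra $A$ has a directed
family of unital subalgebras of the form $M_{2^n}(\bbC)$ with dense union. Then
$A$ has a CAR subalgebra $C$, and the inclusion $C\subseteq A$ induces
isomorphisms on ordered $K_0$, on $K_1$, and on $\Cu$.
\end{prop}

\begin{proof}
Every separable subset of $A$ lies in the closure of the union of a strictly
increasing sequence from the given family, and this closure is a CAR
subalgebra. Fix one CAR subalgebra $C$.

Let $D\supseteq C$ be another one, and let $\theta\colon C\to D$ be an
isomorphism. Projections of equal trace in $D$ are equivalent, so any two
unital embeddings of a full matrix algebra into $D$ are unitarily conjugate.
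Hence there are unitaries $u_n\in D$ with $u_n\theta(a)u_n^*\to a$ for all
$a\in C$. The inclusion $C\subseteq D$ therefore induces the same maps as
$\theta$ on $K_0$, $K_1$, and $\Cu$, and so these maps are isomorphisms.

An element of $K_0(A)$, $K_1(A)$, or $\Cu(A)$ is represented over a separable
subalgebra of $A$. An equality or inequality between two such elements is also
witnessed over a separable subalgebra: the witness is a partial isometry, a
path of unitaries, or a sequence $(z_n)$ as above. So each element comes from,
and each relation already holds in, some CAR subalgebra $D\supseteq C$. By the
previous paragraph, the maps induced by $C\subseteq A$ are surjective and
reflect equality and order.
\end{proof}

\section{Non-classification in all uncountable density characters}
\label{S.main}

Fix an uncountable cardinal $\kappa$. Throughout this section $S$ and $T$ are
sets of limit ordinals below $\kappa$ (zero is not counted as a limit ordinal).

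\begin{definition}
Let $\Gamma_S$ be the vector space over $\bbF_2$ with basis $c_\xi$, for
$\xi<\kappa$, and $d_\delta$, for $\delta\in S$. Define $b$ by
\[
b(c_\xi,c_\eta)=1\ \text{ if }\xi<\eta,\qquad
b(c_\xi,d_\delta)=1\ \text{ if }\xi<\delta,
\]
and $b=0$ on all other ordered pairs of basis vectors. For $X\subseteq\kappa$
let $\Gamma_S(X)$ be the span of
$\{c_\xi:\xi\in X\}\cup\{d_\delta:\delta\in S\cap X\}$. Put
\[
A_S=A(\Gamma_S),\qquad M_S=M(\Gamma_S),\qquad
M_S(X)=M(\Gamma_S(X))\subseteq M_S .
\]
\end{definition}

Thus $\langle c_\xi,c_\eta\rangle=1$ if and only if $\xi\neq\eta$, and
$\langle c_\xi,d_\delta\rangle=1$ if and only if $\xi<\delta$, while the vectors
$d_\delta$ are mutually orthogonal. Everything below rests on the following
consequence.
\begin{enumerate}
\item[$(*)$] If $\xi<\eta$, then the basis vectors not orthogonal to
$c_\xi+c_\eta$ are exactly $c_\xi$, $c_\eta$, and the $d_\delta$ with
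$\xi<\delta\leq\eta$.
\end{enumerate}
Since $S$ contains no successor ordinals, $\langle g,c_\xi+c_{\xi+1}\rangle$ is
the sum of the coefficients of $c_\xi$ and $c_{\xi+1}$ in $g$. A vector has
only finitely many nonzero coefficients, and so we obtain the following.
\begin{enumerate}
\item[$(**)$] If $g$ is orthogonal to $c_{\xi+n}+c_{\xi+n+1}$ for all
$n\geq0$, then $c_\xi$ does not occur in $g$.
\end{enumerate}
Say that $X\subseteq\kappa$ is \emph{closed under predecessors} if
$\xi+1\in X$ implies $\xi\in X$.

\begin{lemma}\label{L.perp}
Let $X\subseteq\kappa$ be closed under predecessors, and let $H=\Gamma_S(X)$.
\begin{enumerate}
\item If some $\delta\in S\setminus X$ satisfies $\delta\subseteq X$, then
$H^{\perp\perp}\neq H$.
\item If $X\cap\gamma$ is bounded in $\gamma$ for every
$\gamma\in S\setminus X$, then $H^{\perp\perp}=H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\xi<\delta$ then $c_{\xi+n}\in H$ for all $n$, since $\delta$ is a limit
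ordinal. By $(**)$, no $c_\xi$ with $\xi<\delta$ occurs in any vector of
$H^\perp$. Hence $d_\delta\in H^{\perp\perp}\setminus H$.

(2) By $(*)$, if $\xi<\eta$ and the interval $[\xi,\eta]$ is disjoint from $X$,
then $c_\xi+c_\eta\in H^\perp$. Let $g\in H^{\perp\perp}$. If $\xi\notin X$ then
$\xi+n\notin X$ for all $n$, so $c_\xi$ does not occur in $g$ by $(**)$. After
subtracting an element of $H$ we may therefore assume that
$g=\sum_{\beta\in F}d_\beta$ for a finite $F\subseteq S\setminus X$.

Suppose that $F$ is nonempty, and let $\gamma=\max F$. By the hypothesis, we
can choose $\xi<\gamma$ above all elements of $(X\cup F)\cap\gamma$. Then
$[\xi,\gamma]$ is disjoint from $X$, so $c_\xi+c_\gamma\in H^\perp$. But
$\langle g,c_\xi+c_\gamma\rangle=1$ by $(*)$, a contradiction. Thus $g=0$.
\end{proof}

\begin{prop}\label{P.algebras}
The algebra $A_S$ is a unital AM algebra of density character $\kappa$ with a
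unique tracial state and with the same $K_0$, $K_1$, and Cuntz semigroup as the
CAR algebra. The algebra $M_S$ is a hyperfinite II$_1$ factor whose predual has
density character $\kappa$.
\end{prop}

\begin{proof}
For $X=\emptyset$, Lemma~\ref{L.perp}(2) says that $\Gamma_S^\perp=0$. Since
$|\Gamma_S|=\kappa$, Lemma~\ref{L.AM} and Proposition~\ref{P.K} apply.
\end{proof}

\begin{prop}\label{P.invariant}
Let $\nu\leq\kappa$ be a regular uncountable cardinal such that $S$ and $T$
satisfy \eqref{Eq.cf}. If $M_S$ and $M_T$ are isomorphic, then
$(S\Delta T)\cap\nu$ is nonstationary in $\nu$.
\end{prop}

\begin{proof}
Let $\Phi\colon M_S\to M_T$ be an isomorphism; it is automatically normal. For
$\xi<\kappa$ the algebras $M_S(\{\xi\})$ and $M_T(\{\xi\})$ are
finite-dimensional, and supports are countable. By Lemma~\ref{L.commutant}
there is a countable $Y_\xi\subseteq\kappa$ such that
\[
\Phi[M_S(\{\xi\})]\subseteq M_T(Y_\xi)\qquad\text{and}\qquad
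\Phi^{-1}[M_T(\{\xi\})]\subseteq M_S(Y_\xi).
\]
Let $Z_\xi$ be the smallest set that contains $\xi$, is closed under
predecessors, and includes $Y_\eta$ whenever it contains $\eta$. This set is
countable. For $\delta<\nu$ put $X_\delta=\bigcup_{\xi<\delta}Z_\xi$. Then
$X_\delta$ is closed under predecessors, $\delta\subseteq X_\delta$, and
$|X_\delta|<\nu$. For any $X$ the algebras $M_S(\{\eta\})$, $\eta\in X$,
generate $M_S(X)$, and likewise for $T$. Hence
\begin{equation}\label{Eq.match}
\Phi[M_S(X_\delta)]=M_T(X_\delta).
\end{equation}
As $\nu$ is regular and uncountable, $f(\xi)=\sup(Z_\xi\cap\nu)$ defines a map
from $\nu$ to $\nu$. For every $\delta$ in the club
$\{\delta<\nu:f[\delta]\subseteq\delta\}$ we have $X_\delta\cap\nu=\delta$. Fix
such a $\delta$ and write $X=X_\delta$. We claim that
\begin{equation}\label{Eq.read}
M_S(X)^{\rc\rc}=M_S(X)\quad\text{if and only if}\quad\delta\notin S .
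\end{equation}

If $\delta\in S$, then Lemma~\ref{L.perp}(1) applies, since
$\delta\subseteq X$ and $\delta\notin X$. Now suppose that $\delta\notin S$, and
let $\gamma\in S\setminus X$. Then $\gamma>\delta$. If $\gamma<\nu$, then
$X\cap\gamma=\delta$ is bounded in $\gamma$. If $\gamma\geq\nu$, then
$|X|<\nu\leq\cf\gamma$ by \eqref{Eq.cf}, and $X\cap\gamma$ is again bounded in
$\gamma$. So Lemma~\ref{L.perp}(2) applies. In both cases
Lemma~\ref{L.commutant} gives \eqref{Eq.read}.

The same equivalence holds for $T$. Isomorphisms preserve relative commutants,
so \eqref{Eq.match} shows that $\delta\in S$ if and only if $\delta\in T$. Thus
$S\Delta T$ is disjoint from a club in $\nu$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T.AM} and~\ref{T.factor}]
Let $\cS$ be the family given by Lemma~\ref{L.family}. By
Proposition~\ref{P.invariant}, the $2^\kappa$ factors $M_S$, $S\in\cS$, are
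pairwise nonisomorphic. An isomorphism $\Psi\colon A_S\to A_T$ preserves the
unique tracial states, so $ae_0\mapsto\Psi(a)e_0$ extends to a unitary from
$\ell^2(\Gamma_S)$ onto $\ell^2(\Gamma_T)$. This unitary implements $\Psi$, and
hence it conjugates $M_S$ onto $M_T$. Therefore the algebras $A_S$, $S\in\cS$,
are pairwise nonisomorphic as well. The remaining assertions are contained in
Proposition~\ref{P.algebras}.
\end{proof}

\section{Concluding remarks}\label{S.remarks}

The unitaries $U_{c_\xi}$ are pairwise anticommuting symmetries, and they
generate a Clifford algebra on $\kappa$ generators. Conjugation by
$U_{d_\delta}$ changes the signs of the first $\delta$ of them. In
\cite[\S5]{FK2} the corresponding unitaries act on the first $\delta$ factors
of a tensor product of copies of $M_2(\bbC)$. We chose Clifford generators
because the single rule $(*)$ then covers all the computations.

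The interference mentioned in the introduction does occur when the cofinalities
are unrestricted. Suppose that $\gamma\in S\setminus X$ is the supremum of
$S\cap X\cap\gamma$. Every $h\in\Gamma_S$ satisfies
$\langle d_\gamma,h\rangle=\langle d_\beta,h\rangle$ for all sufficiently large
$\beta\in S\cap\gamma$. Consequently $d_\gamma$ belongs to
$\Gamma_S(X)^{\perp\perp}\setminus\Gamma_S(X)$, whatever $S$ looks like below
$\nu$. We have no control over the position of $X_\delta\setminus\nu$, which
depends on the isomorphism. We do control its size, and condition
\eqref{Eq.cf} makes that sufficient.

\end{document}
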